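\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\G}{\mathbb{G}}

\begin{document}
\title{Atomic decomposition of crystals beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lecouvey and Lenart decomposed the dominant part of a highest weight crystal into atoms, realized as the components of a modified crystal graph. Their theorem covers type $A$, and types $B$, $C$, and $D$ when the rank is large compared with the highest weight. We extend their graph to all finite types and all highest weights. We prove that its components are always atoms in types $B_n$, $C_n$, $F_4$, and $G_2$. In types $D$ and $E$, where an atomic decomposition need not exist, each component is a multiplicity-free union of atoms. This gives a signed crystal formula for all atomic multiplicities, and an atomic decomposition in a range containing the stable one. The main new tool is a monotonicity property of the Weyl group action on Littelmann paths.
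\end{abstract}

\maketitle

\section{Introduction}

Lascoux \cite{Las} discovered that the Kostka-Foulkes polynomials of type $A$ are sums of smaller polynomials with nonnegative coefficients, called \emph{atomic polynomials}; see also Shimozono \cite{Shi}. At $t=1$, this says that an irreducible character $\chi_\lambda$ is a nonnegative combination of the multiplicity-free \emph{layer sums} $w_\mu$. Lecouvey and Lenart \cite{LL} lifted this statement to the crystal $B(\lambda)$. By conjugating Kashiwara operators under the Weyl group, they built a \emph{modified crystal graph} on the vertices of dominant weight. Their main theorem states that its components are \emph{atoms}, that is, copies of intervals $[\widehat0,\mu]$ in the poset of dominant weights. It holds in type $A$, and for a partition $\lambda$ in the \emph{stable ranges}
\begin{equation}\label{stable}
n>|\lambda|/2\ \text{ in type }B_n\,,\qquad n>(|\lambda|+1)/2\ \text{ in type }C_n\,,\qquad n>|\lambda|\ \text{ in type }D_n\,.
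\end{equation}
They expected that, in the non-simply laced types of any rank, atoms could be obtained from the conjugates of two Kashiwara operators, one for each root length. The goal of this paper is to prove this, within a construction which applies to every type.

The atomic decomposition of characters is now much better understood. Hindi and Sch\"utzer \cite{HS} proved that all irreducible characters expand positively in layer sums if and only if the Dynkin diagram is a path. Graded versions were obtained by Patimo and Torres in type $C_2$ \cite{PT}, and by Muniz, Plaza, and Rojas-And\'ias in type $G_2$ \cite{MPR}. Positivity implies that some partition of the crystal into atoms exists, but it does not say which vertices belong together. As for explicit partitions, the type $A$ atoms were studied further by Patimo \cite{Pat} and by Arias, Plaza, and Sagurie \cite{APS}, and atoms for all crystals of type $C_2$ were constructed in \cite{PT}. The adjoint crystals were treated in \cite[Section~7.1]{LL}.

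We define a graph $\G(\lambda)$ on the dominant part of $B(\lambda)$, for any simple Lie algebra and any dominant weight $\lambda$, using only Kashiwara operators and the Weyl group action. It has the following properties.
\begin{itemize}
\item In every type, the weight function maps each component of $\G(\lambda)$ bijectively onto a lower order ideal of dominant weights (Theorem~\ref{thm:ideal}).
\item In types $A_n$, $B_n$, $C_n$, $F_4$, and $G_2$, the components are atoms, with no condition on the rank or on $\lambda$ (Theorem~\ref{thm:main}). Spin weights are included. By \cite{HS}, no other type can be added to this list.
\item In types $D$ and $E$, the graph computes the layer sum expansion of every $\chi_\lambda$, with signs. Its components are atoms under an explicit condition on weight multiplicities (Theorem~\ref{thm:DE} and Corollary~\ref{cor:DE}).
\item In type $A$ and in the ranges \eqref{stable}, $\G(\lambda)$ contains the graph of \cite{LL} and has the same components (Proposition~\ref{prop:stable}).
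\end{itemize}After fixing notation in Section~\ref{sec:back}, in Section~\ref{sec:poset} we cut the Dynkin diagram into a type $A$ path, called the \emph{stem}, and a \emph{tail} with at most three nodes. We then collect the required facts on dominant weights.

In Section~\ref{sec:ops}, we attach the type $A$ operators of \cite{LL} to the stem and to the tail. The obstacle outside the stable range is that these two families do not commute. We replace commutation by a one-sided property: the lowering operators of the tail preserve the kernels of the raising operators of the stem. It then suffices to use the tail operators on the vertices which the stem cannot raise. The idea of handling the simple roots in order, through kernels stable under the next lowering operator, appears at the level of modules in \cite{HS}. Here it is applied to conjugates of Kashiwara operators, and its proof relies on \emph{Littelmann paths}.

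The main theorems are proved in Section~\ref{sec:proof}. We use the type $A$ results of \cite{LL}, but no positivity result in other types. In Section~\ref{sec:more}, we compare our graph with that of \cite{LL} and discuss its limits. Like the theorem of \cite{LL} in types $B$, $C$, and $D$, our decompositions concern the case $t=1$; we do not construct a charge statistic.

\section{Atoms: background, definitions, and basic facts}\label{sec:back}

\subsection{Weights and characters}

Let $\mathfrak g$ be a complex simple Lie algebra, with Dynkin diagram $I$, simple roots $\alpha_i$, fundamental weights $\omega_i$, root lattice $Q$, dominant weights $P^+$, and Weyl group $W$. In simply laced types, all roots are considered short. We call $\gamma[i]:=\langle\gamma,\alpha_i^\vee\rangle$ the \emph{label} of the weight $\gamma$ at $i$. In classical types, $\gamma_i$ denotes the coordinate of $\gamma$ on $\varepsilon_i$. The dominant conjugate of $\gamma$ is $\overline\gamma$. We write $\gamma\le\gamma'$ if $\gamma'-\gamma$ is a sum of simple roots; the nodes occurring in this sum form its \emph{support}.

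Let $K_{\lambda,\gamma}$ be the multiplicity of $\gamma$ in the irreducible module $V(\lambda)$, whose character is $\chi_\lambda$. The layer sum $w_\mu$ is the sum of $e^\gamma$ over the distinct weights of $V(\mu)$. The \emph{atomic multiplicities} are defined by
\[\chi_\lambda=\sum_{\mu\in P^+}A_{\lambda,\mu}\,w_\mu\,.\]

\subsection{Crystals}

Let $B(\lambda)$ be the crystal of $V(\lambda)$, with operators $\tilde e_i$ and $\tilde f_i$. We denote by $B(\lambda)_\gamma$ its set of vertices of weight $\gamma$, and by $B(\lambda)^+$ its set of vertices of dominant weight. The group $W$ acts on $B(\lambda)$, with $s_i$ reversing each $i$-string \cite{Kas}. A vertex of dominant weight $\nu$ is fixed by the stabilizer of $\nu$, since the latter is generated by simple reflections. Hence the orbit of any vertex $b$ contains a unique vertex $\overline b$ of dominant weight. We set $\overline0:=0$, and all operators send $0$ to $0$.

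If $L$ and $L'$ are disjoint subdiagrams with no edge between them, the restriction of $B(\lambda)$ to $L\cup L'$ is a disjoint union of products of an $L$-crystal and an $L'$-crystal. Operators built from $L$ and from $L'$ act on different factors, so they commute.

\begin{definition}[\cite{LL}]
An \emph{atom} of highest weight $\mu$ is a subset of $B(\lambda)^+$ which $\wt$ maps bijectively onto $\{\nu\in P^+:\nu\le\mu\}$. An \emph{atomic decomposition} of $B(\lambda)$ is a partition of $B(\lambda)^+$ into atoms.
\end{definition}

In any atomic decomposition, the number of atoms of highest weight $\mu$ is $A_{\lambda,\mu}$.

\section{The poset of dominant weights}\label{sec:poset}

We recall three facts from Stembridge \cite{Ste}. The dominant weights in a coset of $Q$ have a least element $\widehat0$, which is zero or minuscule. They are closed under the operation $\wedge$ of taking the minimum of each simple root coordinate. Two weights forming a cover in $P^+$ differ by a positive root. We also use the following observation:
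\begin{equation}\label{force}
\text{if }\gamma\le\mu,\ \mu\in P^+,\text{ and }\gamma[k]<0,\text{ then }\gamma+\alpha_k\le\mu\,.
\end{equation}
Indeed, $\mu-\gamma$ has a positive label at $k$, so $k$ is in its support.

\subsection{The stem and the tail}

We write $I=M\sqcup J$, where the \emph{stem} $M$ and the \emph{tail} $J$ are as follows.
\[
\begin{array}{c|c|c}
\text{type}&M&\text{type of }J\\ \hline
A_n&\{1,\ldots,n\}&\emptyset\\
B_n,\ C_n&\{1,\ldots,n-1\}&A_1\\
G_2&\text{the short node}&A_1\\
F_4&\text{the two short nodes}&A_2\\
D_n&\{1,\ldots,n-2\}&A_1\times A_1\\
E_n&\text{a longest arm and the trivalent node}&A_1\times A_2
\end{array}
\]
In all cases, we number the stem consecutively as $M=\{1,\ldots,m\}$, so that only $m$ can have neighbors in $J$. Each component of $J$ is of the form $\{q\}$ or $\{p,q\}$, where $q$ is its unique node adjacent to $m$.

\begin{definition}
Let $\nu\in P^+$. Outside type $B_n$, the \emph{active} nodes for $\nu$ are the nodes of $M$. In type $B_n$, a node $i<n$ is active if $\nu_{i+1}\ne0$, and the node $n$ is active if $\nu_n=0$. For an active node $i$, we set $\nu^{(i)}:=\overline{\nu+\alpha_i}$.
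\end{definition}

The next lemma uses straightening by reflections at label $-1$, as in \cite{HS} and \cite{APS}.

\begin{lemma}\label{lem:str}
Let $i$ be active for $\nu$. One can pass from $\nu+\alpha_i$ to $\nu^{(i)}$ by simple reflections $s_k$, each applied to a weight with label $-1$ at $k$, so that the set $U_i$ of nodes $k$ used has the following properties.
\begin{enumerate}
\item If $k\in U_i$, then $\nu$ has label $0$ at all nodes strictly between $i$ and $k$, and also at $k$ when $k\in M$.
\item If $\nu$ has a nonzero label at a neighbor of $i$, then $i\notin U_i$.
\end{enumerate}
In particular, $\nu^{(i)}-\nu$ has support $U_i\cup\{i\}$, and $\nu^{(i)}$ is the least dominant weight above $\nu+\alpha_i$.
\end{lemma}

\begin{proof}
Assume first that $\alpha_i$ is short, and start with $\beta=\alpha_i$. All labels of a positive short root are at least $-1$. Thus, if $\nu+\beta$ has a negative label at $k$, then $\nu[k]=0$ and $\beta[k]=-1$. Applying $s_k$ replaces $\beta$ by the positive short root $\beta+\alpha_k$. We repeat this until $\nu+\beta$ is dominant. The final root $\beta$ has connected support $U_i\cup\{i\}$, which gives (1). A neighbor $j$ of $i$ with $\nu[j]>0$ lies outside this support. The inequality $\beta[j]\ge-1$ then forces the coefficient of $\alpha_i$ in $\beta$ to be $1$, which gives (2).

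The remaining case is type $B_n$ with $i<n$. We apply the same procedure within the type $A$ system $M$, where it never uses $s_i$. This sorts the coordinates of $\nu+\alpha_i$. The result is dominant unless $\nu_{i+1}=\dots=\nu_n=\frac12$. In that case its last coordinate is $-\frac12$, and we finish with $s_n$.

The minimality of $\nu^{(i)}$ follows from \eqref{force}.
\end{proof}

\subsection{Slices}

We say that two dominant weights lie in the same \emph{slice} if their difference is an integer combination of the $\alpha_j$ with $j\in J$. In type $B_n$, we also require their last coordinates to be both zero or both nonzero. Thus, in this type, a weight with $\nu_n=0$ is alone in its slice. On any slice with more than one element, the active nodes are exactly those of $M$.

\begin{lemma}\label{lem:slice}
Let $\nu\le\mu$ be dominant weights, and let $S$ be the support of $\mu-\nu$.
\begin{enumerate}
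\item A node outside $S$ which is active for $\nu$ is active for $\mu$.
\item If $i\in S$ is active for $\nu$, then a weight in the slice of $\mu$ is $\ge\nu$ if and only if it is $\ge\nu^{(i)}$.
\item If no node of $S$ is active for $\nu$, then $\nu$ and $\mu$ lie in the same slice.
\item The weights $\ge\nu$ in the slice of $\mu$ have a least element.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) only needs a proof in type $B_n$. If $i<n$ is outside $S$, then $\mu_{i+1}\ge\nu_{i+1}$; if $n$ is outside $S$, then $0\le\mu_n\le\nu_n$.

For (2), let $\kappa\ge\nu$ be in the slice of $\mu$. If $i\in M$, then $\alpha_i$ has the same coefficient in $\kappa-\nu$ and in $\mu-\nu$. If $i=n$ in type $B_n$, then either $\kappa=\mu$ or $\kappa_n>0=\nu_n$. In all cases $\kappa\ge\nu+\alpha_i$, and Lemma~\ref{lem:str} applies.

Part (3) is clear, except in type $B_n$ when $\nu$ has only $r<n$ nonzero coordinates. Then $\mu$ and $\nu$ have the same sum of coordinates, and $\mu_k=\nu_k$ for $k<r$. Since $\mu_1+\dots+\mu_r\ge\nu_1+\dots+\nu_r$, we get $\mu=\nu$.

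For (4), replace $\nu$ by $\nu^{(i)}$ as long as (2) applies. This does not change the set in question, and by (3) the process ends at an element of that set.
\end{proof}

A weight will be called \emph{$\nu$-minimal} if it is the least weight $\ge\nu$ in its slice.

\section{The modified crystal graph}\label{sec:ops}

\subsection{The operators in type $A$}

Let $L$ be a subdiagram of type $A$, with Weyl group $W_L$. Choose one of its ends as the \emph{base node}, and call it $1$. Following \cite{LL}, for a root $\alpha$ of $L$ we set
\[\f_\alpha:=w\tilde f_1w^{-1}\,,\qquad \e_\alpha:=w\tilde e_1w^{-1}\,,\qquad\text{where }w\in W_L,\ w(\alpha_1)=\alpha\,.\]
The choice of $w$ is irrelevant, since the stabilizer of $\alpha_1$ in $W_L$ is generated by simple reflections commuting with $\tilde f_1$. Hence $v\f_\alpha v^{-1}=\f_{v(\alpha)}$ for $v\in W_L$, and $\e_\alpha=\f_{-\alpha}$. We have $\f_\alpha(b)\ne0$ whenever $\langle\wt(b),\alpha^\vee\rangle>0$. Therefore, if $\langle\gamma,\alpha^\vee\rangle\ge0$, we have a bijection
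\begin{equation}\label{bij}
\e_\alpha:\{b\in B(\lambda)_\gamma:\e_\alpha(b)\ne0\}\longrightarrow B(\lambda)_{\gamma+\alpha}\,.
\end{equation}

The following are the results of \cite{LL} on which we rely, applied to the restriction of $B(\lambda)$ to $L$.

\begin{theorem}[{\cite[Theorems 5.3 and 6.5]{LL}}]\label{thm:LL}\hfill
\begin{enumerate}
\item Let $\alpha$, $\beta$, and $\alpha+\beta$ be positive roots of $L$. If $\wt(b)$ pairs positively with $\alpha^\vee$ and $\beta^\vee$, then $\f_\alpha\f_\beta(b)=\f_\beta\f_\alpha(b)=\f_{\alpha+\beta}(b)$.
\item Consider the vertices of $L$-dominant weight, and join $b$ to $\f_\alpha(b)$ whenever their weights form a cover in the dominance order of $L$. The components of this graph are atoms for $L$.
\end{enumerate}
\end{theorem}

By an \emph{$L$-class} we mean a class of the equivalence relation on $B(\lambda)$ generated by $W_L$ and the operators $\f_\alpha$. The extension of the type $A$ atoms to the whole crystal is due to Patimo \cite{Pat}; we derive the form that we need.

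\begin{proposition}\label{prop:class}
Let $b$ be a vertex in an $L$-class $\mathcal C$.
\begin{enumerate}
\item The weight function maps $\mathcal C$ bijectively onto the set of weights of an irreducible module for the Levi subalgebra of $L$. Let $\eta$ be its highest weight.
\item We have $\e_\alpha(b)\ne0$ if and only if $\wt(b)+\alpha$ is a weight of $\mathcal C$.
\item If $\wt(b)$ is $L$-dominant and $i\in L$, then $\e_{\alpha_i}(b)\ne0$ if and only if $\wt(b)+\alpha_i\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), it suffices to show that the $L$-dominant conjugates of $b$ and $\f_\alpha(b)\ne0$ lie in the same atom of Theorem~\ref{thm:LL}. Let $d:=\langle\wt(b),\alpha^\vee\rangle$. Replacing $(b,\alpha)$ by $(\f_\alpha(b),-\alpha)$ changes $d$ to $2-d$, so we may assume $d\ge1$, and we use induction on $d$. If $d=1$, then $\f_\alpha(b)=s_\alpha(b)$.

If $d\ge2$, we conjugate so that $\wt(b)$ has type $A$ coordinates $x_1\ge x_2\ge\cdots$, and $\alpha=\varepsilon_i-\varepsilon_j$ with $x_i>x_{i+1}$ and $x_{j-1}>x_j$. If $j=i+1$ or $d=2$, the two weights form a cover \cite[Section~4.1]{LL}. Otherwise, Theorem~\ref{thm:LL}~(1) factors $\f_\alpha(b)$ through the roots $\varepsilon_i-\varepsilon_{i+1}$ and $\varepsilon_{i+1}-\varepsilon_j$. One of them has pairing $a\ge2$ with $\wt(b)$, and we apply it first. The two steps have pairings $a$ and $d-a+1$, both positive and smaller than $d$.

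For (2), suppose that $b'\in\mathcal C$ has weight $\wt(b)+\alpha$. If $\langle\wt(b),\alpha^\vee\rangle<0$, then $\e_\alpha(b)\ne0$. Otherwise $\f_\alpha(b')\ne0$, and this vertex equals $b$ by (1). The converse is clear. Part (3) follows from (1), (2), and Lemma~\ref{lem:str} for the root system $L$.
\end{proof}

\subsection{Definition of the graph in arbitrary type}

We apply this construction to the stem, with base node $1$, and to each component of the tail, with base node $q$ for $\{q\}$ and $p$ for $\{p,q\}$. This defines $\f_\beta$ for every root of $M$ or $J$, and $\e_i:=\e_{\alpha_i}$ for every $i\in I$. When $J$ has two components, a $J$-class is a product of two type $A$ classes, so Proposition~\ref{prop:class} holds for $J$-classes as well.

For $b\in B(\lambda)^+$ of weight $\nu$, and a node $i$ active for $\nu$, we set
\[\E_i(b):=\overline{\e_i(b)}\,.\]
By \eqref{bij}, this is a bijection from the vertices of weight $\nu$ on which it is nonzero onto $B(\lambda)_{\nu^{(i)}}$. Let
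\[X(\lambda):=\{b\in B(\lambda)^+:\e_i(b)=0\text{ for all nodes $i$ active for }\wt(b)\}\,.\]

\begin{definition}\label{def:graph}
The graph $\G(\lambda)$ has vertex set $B(\lambda)^+$ and two kinds of edges:
\begin{itemize}
\item \emph{stem edges} $\E_i(b)\dashrightarrow b$, where $i$ is active for $\wt(b)$ and $\E_i(b)\ne0$;
\item \emph{tail edges} $x\dashrightarrow\f_\beta(x)$, where $\beta$ is a positive root of $J$ and both ends lie in $X(\lambda)$.
\end{itemize}
We denote by $H(\lambda)$ the set of vertices with no incoming edge.
\end{definition}

\subsection{Commutation relations in the stem}

For $j\in M$, we can compute $\e_j$ as
\begin{equation}\label{ej}
\e_j=w\tilde e_1w^{-1}\,,\qquad w^{-1}=(s_2s_3\cdots s_j)(s_1s_2\cdots s_{j-1})\,,
\end{equation}
which only involves the nodes $1,\ldots,j$. It follows that, for $j\in M$, and also for $j=n$ in type $B_n$,
\begin{equation}\label{comm}
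s_k\,\e_j=\e_j\,s_k\qquad\text{if $k$ is neither equal nor adjacent to $j$}\,.
\end{equation}
Indeed, if $j,k\in M$, this holds because $s_k(\alpha_j)=\alpha_j$. In the other cases, the two operators come from subdiagrams with no edge between them.

Fix $\nu\in P^+$. We call an active node $i$ \emph{primitive} if $\nu[i]=0$, or if no neighbor of $i$ in $M$ has label $0$. We call two nodes \emph{linked} if they are equal, or if they lie in $M$ and $\nu$ has label $0$ on the whole segment joining them, ends included.

\begin{lemma}\label{lem:comm}
Let $b$ be a vertex of dominant weight $\nu$, and let $i,j$ be active for $\nu$.
\begin{enumerate}
\item If $i$ and $j$ are linked, then $\E_i(b)=\E_j(b)$.
\item If $i$ is not primitive and $\E_i(b)\ne0$, then there is a primitive node $k$ such that $i$ is active for $\nu^{(k)}$ and $\E_i(b)=\E_i\E_k(b)$.
\item Let $i$ and $j$ be primitive and not linked. Then $j$ is outside the support of $\nu^{(i)}-\nu$, so it is active for $\nu^{(i)}$. We have $\E_j\E_i(b)=\E_i\E_j(b)$, and this is nonzero if and only if both $\E_i(b)$ and $\E_j(b)$ are nonzero.
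\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some $v\in W_M$ fixes $\nu$ and sends $\alpha_i$ to $\alpha_j$. As $v$ fixes $b$, we have $\e_j(b)=v\e_i(b)$.

(2) Here $\nu[i]>0$, and some neighbor $k\in M$ of $i$ has $\nu[k]=0$. This node is active, also in type $B_n$, and it is primitive. The vertex $s_k\e_i(b)$ lies in the $M$-class of $b$ and has weight $\nu+\alpha_i+\alpha_k$. Proposition~\ref{prop:class} gives first $\e_k(b)\ne0$, and then $\e_i\e_k(b)=s_k\e_i(b)$. By Lemma~\ref{lem:str}, the set $U_k$ contains neither $i$ nor any neighbor of $i$. Hence $i$ is active for $\nu^{(k)}$ by Lemma~\ref{lem:slice}~(1), and \eqref{comm} gives $\E_i\E_k(b)=\overline{\e_i\e_k(b)}=\E_i(b)$.

(3) We distinguish two cases.

{\bf Case 1:} $i,j\in M$. We claim that no $k\in U_i$ is equal or adjacent to $j$. Otherwise, by Lemma~\ref{lem:str}~(1), all nodes strictly between $i$ and $j$ have label $0$, and so does either $j$ or a neighbor of $j$ in $M$. The primitivity of $j$ gives $\nu[j]=0$, and that of $i$ then gives $\nu[i]=0$. So $i$ and $j$ are linked, a contradiction. By \eqref{comm} and symmetry, we obtain
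\begin{equation}\label{square}
\E_j\E_i(b)=\overline{\e_j\e_i(b)}\,,\qquad \E_i\E_j(b)=\overline{\e_i\e_j(b)}\,.
\end{equation}

Let $\eta$ be the highest weight of the $M$-class of $b$. By Proposition~\ref{prop:class}~(3), both $\e_i(b)$ and $\e_j(b)$ are nonzero if and only if $\nu+\alpha_i+\alpha_j\le\eta$. This inequality holds if $\e_j\e_i(b)\ne0$. Conversely, assume that it holds. Let $v\in W_M$ be the element given by Lemma~\ref{lem:str} for the root system $M$, so that $v\e_i(b)$ has $M$-dominant weight. The claim also applies in $M$. Thus $v$ commutes with $\e_j$, and $j$ is in the support of $\eta-\wt(v\e_i(b))$. We conclude that $v\e_j\e_i(b)=\e_jv\e_i(b)\ne0$. By symmetry, $\e_i\e_j(b)\ne0$. The vertices $\e_j\e_i(b)$ and $\e_i\e_j(b)$ have the same weight and the same $M$-class, so they coincide.

{\bf Case 2:} the type is $B_n$ and one of the nodes, say $j$, is $n$. Let $r<n$ be the number of nonzero coordinates of $\nu$. Then $i<r$ and $\nu[r]>0$, so $U_i\subseteq\{1,\ldots,r-1\}$ and $U_n\subseteq\{r+1,\ldots,n\}$. This gives the assertion on supports in both directions, as well as \eqref{square}. Since $i\le n-2$, the operators $\e_i$ and $\e_n=\tilde e_n$ act on different factors of a product crystal, and the rest follows.
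\end{proof}

\subsection{A monotonicity property}

We now identify $B(\lambda)$ with the crystal of Lakshmibai-Seshadri paths of shape $\lambda$, parametrized by $[0,1]$; see \cite{Lit1,Lit2,Kas2}. For such a path $\pi$ and a node $k$, let $h(u):=\langle\pi(u),\alpha_k^\vee\rangle$ and $c:=\min_{[0,1]}h$. Then $\tilde e_k(\pi)=0$ if and only if $c=0$. The nonzero powers of the root operators are given by the standard formulas (cf.\ \cite{BBO})
\begin{align*}
\tilde f_k^a(\pi)(u)&=\pi(u)-\min\Big(a,\ \min_{[u,1]}h-c\Big)\alpha_k\,,&&0\le a\le h(1)-c\,,\\
\tilde e_k^a(\pi)(u)&=\pi(u)-\min\Big(0,\ \min_{[0,u]}h-c-a\Big)\alpha_k\,,&&0\le a\le-c\,.
\end{align*}
In particular, $\tilde f_k(\pi)=\pi-\psi\,\alpha_k$ with $\psi$ weakly increasing. Extend $h$ to $[0,2]$ by $h(u+1):=h(u)+h(1)$. The reflection $s_k$ acts as $\tilde f_k^{h(1)}$ or $\tilde e_k^{-h(1)}$, according to the sign of $h(1)$. As one of $\min_{[0,u]}h$ and $\min_{[u,1]}h$ equals $c$, both cases can be written
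\begin{equation}\label{refl}
s_k(\pi)(u)=\pi(u)-\Big(\min_{[u,u+1]}h-c\Big)\alpha_k\,.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $\pi$ and $\pi'$ be paths such that $\delta:=\langle\pi'-\pi,\alpha_k^\vee\rangle$ is weakly increasing. Then
\[s_k(\pi')-s_k(\pi)=\pi'-\pi-\psi\,\alpha_k\,,\]
where $\psi$ is weakly increasing. If $\delta=0$, then $\psi=0$.
\end{lemma}

\begin{proof}
The last assertion is clear from \eqref{refl}. Fix $0\le u\le v\le1$, and let $a_1,a_2,a_3$ be the minima of $h$ on $[u,v]$, $[v,u+1]$, and $[u+1,v+1]$. Then
\[\min_{[v,v+1]}h-\min_{[u,u+1]}h=\min(0,a_3-a_2)+\max(0,a_2-a_1)\,.\]
Passing to $\pi'$ adds to $h$ the extension of $\delta$, which is weakly increasing on $[0,2]$. This adds at most $\delta(v)$ to $a_1$ and at least $\delta(v)$ to $a_2$, so $a_2-a_1$ does not decrease. The same holds for $a_3-a_2$. By \eqref{refl}, we get $\psi(v)\ge\psi(u)$.
\end{proof}

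The following result replaces the commutation relations between the stem and the tail.

\begin{proposition}\label{prop:stab}
Let $i\in M$, and let $\beta$ be a positive root of $J$. For any $b\in B(\lambda)$, if $\e_i(b)=0$, then $\e_i\f_\beta(b)=0$.
\end{proposition}

\begin{proof}
For $i<m$ the two operators commute, by \eqref{ej}. So let $i=m$, view $b$ as a path $\pi$, and assume that $\pi':=\f_\beta(\pi)\ne0$.

The difference $\pi-\pi'$ is a combination of the simple roots in the component of $J$ supporting $\beta$. We claim that the coefficient of $\alpha_q$ in it is weakly increasing. This is clear if $\f_\beta$ is the Kashiwara operator of the base node. For $\f_{\alpha_p+\alpha_q}=s_q\tilde f_ps_q$, it follows from Lemma~\ref{lem:mono}, applied with $k=q$ to the paths $s_q(\pi)$ and $\tilde f_ps_q(\pi)$. The remaining case is $\f_{\alpha_q}=s_p\f_{\alpha_p+\alpha_q}s_p$. It follows from the previous one, as $s_p$ only changes a path in the direction of $\alpha_p$.

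Thus the pair $(\pi,\pi')$ has the following property for $k=m$:
\begin{equation}\label{Pk}
\langle\pi'-\pi,\alpha_k^\vee\rangle\text{ is weakly increasing, and }\langle\pi'-\pi,\alpha_l^\vee\rangle=0\text{ for }1\le l<k\,.
\end{equation}
Apply to both paths the element $w^{-1}$ in \eqref{ej} for $j=m$. By Lemma~\ref{lem:mono}, the factor $s_1\cdots s_{m-1}$ does not change their difference. By the same lemma, for $k\ge2$, the reflection $s_k$ turns a pair satisfying \eqref{Pk} for $k$ into one satisfying it for $k-1$. After applying $s_m,\ldots,s_2$, we therefore have
\[\langle w^{-1}(\pi')(u),\alpha_1^\vee\rangle\ \ge\ \langle w^{-1}(\pi)(u),\alpha_1^\vee\rangle\ \ge\ 0\qquad\text{for all }u\,.\]
The second inequality is the hypothesis $\e_m(\pi)=0$. Hence $\tilde e_1w^{-1}(\pi')=0$, as required.
\end{proof}

\section{Proof of the atomic decomposition}\label{sec:proof}

\subsection{Arbitrary type}

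We first consider the stem edges alone.

\begin{proposition}\label{prop:raise}
Let $\nu\in P^+$.
\begin{enumerate}
\item Start from $b\in B(\lambda)_\nu$, and apply operators $\E_i$ with nonzero result for as long as possible. The final vertex $\rr(b)\in X(\lambda)$ does not depend on the choices made.
\item The map $\rr$ is a bijection from $B(\lambda)_\nu$ onto the set of vertices in $X(\lambda)$ of $\nu$-minimal weight.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sets in (2) are empty unless $\nu\le\lambda$, so we can use descending induction on $\nu$.

For (1), we need $\rr(\E_i(b))$ to be the same for all active $i$ with $\E_i(b)\ne0$. By Lemma~\ref{lem:comm}~(2), it suffices to consider primitive nodes. For two such nodes, the assertion follows from Lemma~\ref{lem:comm}~(1) if they are linked, and from Lemma~\ref{lem:comm}~(3) otherwise.

We turn to (2). By Lemma~\ref{lem:slice}~(2), a dominant weight above $\nu+\alpha_i$, with $i$ active, is $\nu$-minimal if and only if it is $\nu^{(i)}$-minimal. As $\nu$ itself is $\nu$-minimal, induction shows that $\rr(b)$ always has $\nu$-minimal weight.

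Conversely, let $x\in X(\lambda)$ have $\nu$-minimal weight $\kappa$. If $\kappa=\nu$, then $x$ is its own unique preimage in $B(\lambda)_\nu$. So assume $\kappa\ne\nu$, which means that $\nu$ is not in the slice of $\kappa$. By Lemma~\ref{lem:slice}~(3), we have $\kappa\ge\nu+\alpha_i$ for some active $i$. By induction, $x=\rr(y)$ for some $y$ of weight $\nu^{(i)}$. Writing $y=\E_i(b)$ with $b\in B(\lambda)_\nu$, we get $x=\rr(b)$.

Finally, let $b,b'\in B(\lambda)_\nu$ be two preimages of this $x$. By Lemma~\ref{lem:comm}~(2), there are primitive nodes $i,j$ with $\E_i(b)\ne0$ and $\E_j(b')\ne0$. If they are linked, then $\E_i(b)=\E_i(b')$ by induction, so $b=b'$. Otherwise, $j$ is in the support of $\kappa-\nu$ but not in that of $\nu^{(i)}-\nu$. Hence $\kappa\ge\nu^{(i)}+\alpha_j$, and $\kappa$ is $(\nu^{(i)})^{(j)}$-minimal. By induction and the surjectivity of the operators $\E$, we have $x=\rr(\E_j\E_i(b''))$ for some $b''\in B(\lambda)_\nu$. By Lemma~\ref{lem:comm}~(3), both $\E_i(b'')$ and $\E_j(b'')$ are nonzero, and $\rr$ sends them to $x$. Induction gives $\E_i(b'')=\E_i(b)$ and $\E_j(b'')=\E_j(b')$. Thus $b=b''=b'$.
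\end{proof}

We next consider the graph on $X(\lambda)$ formed by the tail edges.

\begin{lemma}\label{lem:tail}
Each component $Y$ of this graph lies in one $J$-class, and $\wt$ maps $Y$ bijectively onto a lower order ideal in a slice. The vertices of maximal weight in $Y$ are those in $Y\cap H(\lambda)$.
\end{lemma}

\begin{proof}
The first assertion is clear, and it implies that $\wt$ is injective on $Y$. The ends of a tail edge have weights in the same slice. In type $B_n$, this is because the lower end lies in $X(\lambda)$ and is not killed by $\tilde e_n$, so the last coordinate of its weight is nonzero.

Let $x\in Y$ have weight $\mu$, and let $\mu-\beta$ be a weight in the same slice which is covered by $\mu$. Slices are convex subsets of the poset $P^+$, so $\beta$ is a positive root of $J$. We have $\f_\beta(x)\ne0$, since $\langle\mu,\beta^\vee\rangle\ge2$. The active nodes for both weights are those of $M$, so $\f_\beta(x)\in X(\lambda)$ by Proposition~\ref{prop:stab}. Hence $\wt(Y)$ is a lower order ideal in its slice, and each of its covers comes from a tail edge. The last assertion follows, since no stem edge points to a vertex of $X(\lambda)$.
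\end{proof}

\begin{theorem}\label{thm:ideal}
For any $\mathfrak g$ and any $\lambda\in P^+$, the weight function maps each component of $\G(\lambda)$ bijectively onto a lower order ideal of $P^+$. The vertices of maximal weight in a component are its vertices in $H(\lambda)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:raise}~(1), the components are the sets $\rr^{-1}(Y)$, with $Y$ as in Lemma~\ref{lem:tail}. By Proposition~\ref{prop:raise}~(2), the vertices of weight $\nu$ in $\rr^{-1}(Y)$ correspond to the vertices of $\nu$-minimal weight in $Y$. By Lemmas~\ref{lem:slice}~(4) and \ref{lem:tail}, there is exactly one of these if some weight of $Y$ is $\ge\nu$, and none otherwise. So the weights of the component form the ideal generated by $\wt(Y)$. As $H(\lambda)\subseteq X(\lambda)$, the second assertion also follows.
\end{proof}

It remains to determine when this ideal is an interval.

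\begin{lemma}\label{lem:two}
Let $\mu\ne\mu'$ be maximal weights in a component of $\G(\lambda)$, and let $\nu:=\mu\wedge\mu'$. Then $J$ has two components. The support of $\mu-\nu$ lies in one of them, that of $\mu'-\nu$ lies in the other, and each support contains a neighbor of $m$.
\end{lemma}

\begin{proof}
The weights $\mu$ and $\mu'$ belong to the same set $\wt(Y)$. Hence the supports $S$ of $\mu-\nu$ and $S'$ of $\mu'-\nu$ are disjoint nonempty subsets of $J$. In particular, the type is not $B_n$.

Suppose that $\{p,q\}$ is a component of $J$ with $p\in S'$ and $q\notin S'$. Then $\mu'-\mu$ has a negative label at $q$. So $\mu[q]>0$, and $\mu+\alpha_p$ is dominant. Let $y\in Y$ have weight $\mu$. The highest weight of the $J$-class containing $Y$ is above $\mu$ and $\mu'$, hence above $\mu+\alpha_p$. Thus $\tilde e_p(y)\ne0$ by Proposition~\ref{prop:class}~(3). This vertex lies in $X(\lambda)$, because $\tilde e_p$ commutes with all $\e_i$, $i\in M$. It therefore lies in $Y$, contradicting the maximality of $\mu$.

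So $p\in S'$ implies $q\in S'$, and likewise for $S$. Each of the disjoint sets $S$ and $S'$ thus contains the node $q$ of every component of $J$ that it meets. As $J$ has at most two components, the lemma follows.
\end{proof}

\subsection{Types $A_n$, $B_n$, $C_n$, $F_4$, and $G_2$}

\begin{theorem}\label{thm:main}
Let $\mathfrak g$ be of type $A_n$, $B_n$, $C_n$, $F_4$, or $G_2$. For every dominant weight $\lambda$, the components of $\G(\lambda)$ form an atomic decomposition of $B(\lambda)$. Their highest vertices are the elements of $H(\lambda)$, so that
\[A_{\lambda,\mu}=\#\{x\in X(\lambda):\wt(x)=\mu,\ \ \e_\beta(x)\notin X(\lambda)\text{ for all positive roots $\beta$ of }J\}\,.\]
\end{theorem}

\begin{proof}
In these types $J$ has at most one component. By Lemma~\ref{lem:two}, each ideal in Theorem~\ref{thm:ideal} has a unique maximal element.
\end{proof}

\begin{remark}
In types $B_n$ and $C_n$, the highest vertex of the atom containing $b$ is found as follows. First apply the operators $\E_i$, in any order, until reaching $X(\lambda)$. Then apply $\tilde e_n$ for as long as the result stays in $X(\lambda)$.
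\end{remark}

\begin{example}
Take $\lambda=(4,2)$ in type $C_2$. By \eqref{bij}, the set $X(\lambda)$ has $K_{\lambda,\nu}-K_{\lambda,\nu+\alpha_1}$ vertices of weight $\nu$. The numbers of vertices are as follows.
\[
\begin{array}{c|cccccccc}
\nu&(4,2)&(4,0)&(3,3)&(3,1)&(2,2)&(2,0)&(1,1)&(0,0)\\ \hline
B(\lambda)^+&1&1&1&2&3&4&4&5\\
X(\lambda)&1&1&0&1&1&2&0&1\\
H(\lambda)&1&0&0&1&1&1&0&1
\end{array}
\]
There are two tail edges, from weight $(4,2)$ to $(4,0)$ and from weight $(2,2)$ to $(2,0)$. We obtain
\[\chi_\lambda=w_{(4,2)}+w_{(3,1)}+w_{(2,2)}+w_{(2,0)}+w_{(0,0)}\,.\]
The restriction of the tail edges to $X(\lambda)$ is essential. Let $b_\lambda$ be the highest vertex. The weights of $\tilde f_1(b_\lambda)$ and $\tilde f_2\tilde f_1(b_\lambda)$ form a cover. Joining these vertices would put the two distinct vertices $\tilde f_2\tilde f_1(b_\lambda)$ and $\tilde f_1\tilde f_2(b_\lambda)$, both of weight $(3,1)$, in the same component.
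\end{example}

\subsection{Types $D_n$ and $E_n$}\label{sec:DE}

Now $m$ is the trivalent node. Let $J',J''$ be the components of $J$, and let $q'\in J'$ and $q''\in J''$ be the neighbors of $m$ in them.

\begin{theorem}\label{thm:DE}
Let $\mathfrak g$ be of type $D_n$ or $E_n$, and let $\lambda\in P^+$.
\begin{enumerate}
\item Let $\mu^1,\ldots,\mu^k$ be the maximal weights of a component of $\G(\lambda)$, listed by increasing coefficient of $\alpha_{q'}$. The $W$-orbit of this component has character
\[\sum_{i=1}^kw_{\mu^i}-\sum_{i=1}^{k-1}w_{\mu^i\wedge\mu^{i+1}}\,.\]
Summing over the components gives the layer sum expansion of $\chi_\lambda$.
\item The components of $\G(\lambda)$ form an atomic decomposition, provided that
\begin{equation}\label{cond}
K_{\lambda,\xi}=K_{\lambda,\xi+\alpha_{m-1}}\qquad\text{for all }\xi=\nu+\alpha_{q'}+\alpha_{q''}\text{ with }\nu\in P^+,\ \nu[m]>0\,.
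\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:two}, as $i$ grows, the simple root coordinates of $\mu^i$ are constant on $M$, weakly increasing on $J'$, and weakly decreasing on $J''$. For each $\nu\in P^+$, the indices $i$ with $\nu\le\mu^i$ are therefore consecutive. So the coefficient of $e^\nu$ in the displayed expression is $1$ if there is such an index, and $0$ otherwise. Part (1) follows from Theorem~\ref{thm:ideal}.

For (2), suppose that some component is not an atom, and let $\mu,\mu',\nu$ be as in Lemma~\ref{lem:two}. The weight $\mu-\nu$ has a negative label at $m$, so $\nu[m]>0$. The corresponding set $Y$ has a vertex $y$ of weight $\nu$. By Proposition~\ref{prop:class}~(3), both $\e_{q'}(y)$ and $\e_{q''}(y)$ are nonzero. These operators act on different factors, so $\e_{q'}\e_{q''}(y)$ is a vertex of weight $\xi=\nu+\alpha_{q'}+\alpha_{q''}$. It is killed by $\e_{m-1}$, which commutes with the operators of $J$. As $\xi[m-1]=\nu[m-1]\ge0$, the bijection \eqref{bij} gives $K_{\lambda,\xi}>K_{\lambda,\xi+\alpha_{m-1}}$.
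\end{proof}

To make \eqref{cond} explicit, let $\varpi$ be the least dominant weight in $\lambda-\omega_m+Q$. It is either $0$ or $\omega_z$ for an end node $z$. Let $T:=I\setminus\{z\}$ if $\varpi=\omega_z$ and $z$ is not adjacent to $m$, and let $T:=I$ otherwise. Writing $\alpha_S:=\sum_{i\in S}\alpha_i$, we set
\[\mu^\circ:=\omega_m+\varpi\,,\qquad\lambda^\circ:=\mu^\circ+\alpha_T\,.\]
The weight $\lambda^\circ$ only depends on $\lambda+Q$. It has positive labels at the three leaves of the tree $T$, and label $0$ elsewhere. For instance, in type $E_8$ it is the sum of the fundamental weights at the three ends.

\begin{corollary}\label{cor:DE}
The components of $\G(\lambda)$ form an atomic decomposition in each of the following cases.
\begin{enumerate}
\item The type is $D_n$ or $E_n$, and $\lambda\not\ge\lambda^\circ$. Here, in type $D_4$, we use triality to number the nodes so that $\varpi\ne\omega_1$.
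\item The type is $D_n$, and $\lfloor\lambda_1\rfloor+\dots+\lfloor\lambda_{n-1}\rfloor<n$. Spin weights are allowed.
\item The type is $D_n$, and $\lambda$ is any multiple of $\omega_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\nu$ and $\xi$ be as in \eqref{cond}. In the first two cases we show that $\xi\not\le\lambda$, so both multiplicities vanish.

(1) Assume $\xi\le\lambda$. Since $\nu-\omega_m$ is dominant, we have $\nu\ge\mu^\circ$, and thus $\lambda\ge\mu^\circ+\alpha_{q'}+\alpha_{q''}$. The latter weight has label $-1$ at $m$. By \eqref{force}, the support of $\lambda-\mu^\circ$ contains $m$, as well as $q'$ and $q''$. The weight $\mu^\circ$ has label $0$ at all other nodes of the tree $T$, so \eqref{force} puts them in the support one after another. Hence $\lambda\ge\lambda^\circ$.

(2) We have $\xi=\nu+2\varepsilon_{n-1}$, with $\nu_{n-2}\ge1$ and $\nu_{n-1}\ge0$. So $\lfloor\xi_1\rfloor+\dots+\lfloor\xi_{n-1}\rfloor\ge n$. If $\xi\le\lambda$, then the coordinates of $\xi$ and $\lambda$ have the same fractional part, and $\xi_1+\dots+\xi_{n-1}\le\lambda_1+\dots+\lambda_{n-1}$. This contradicts the hypothesis.

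(3) The character of $V(k\omega_1)$ is that of $S^k(\mathbb C^{2n})$ minus that of $S^{k-2}(\mathbb C^{2n})$. So the multiplicity of a weight $\gamma\in\mathbb Z^n$ only depends on $\sum_i|\gamma_i|$. Since $\xi_{n-3}\ge\xi_{n-2}\ge1$, adding $\alpha_{n-3}$ to $\xi$ preserves this sum.
\end{proof}

\section{Further facts and perspectives}\label{sec:more}

\subsection{The stable range}

\begin{proposition}\label{prop:stable}
In type $A$, and for a partition $\lambda$ satisfying \eqref{stable}, every edge of the graph $\mathbb B(\lambda)^+$ of \cite{LL} is a stem edge of $\G(\lambda)$. The two graphs have the same components.
\end{proposition}

\begin{proof}
By \cite[Section~4]{LL}, the covers $\nu\lessdot\nu+\alpha$ below $\lambda$ have one of the following forms. In each case, we exhibit an active node $i$ and an element $v\in W$ fixing $\nu$ with $v(\alpha_i)=\alpha$.
\begin{itemize}
\item $\alpha=\varepsilon_i-\varepsilon_j$, with $i<j$ and $\nu_{i+1}=\nu_j>0$. Here $v$ exchanges $\varepsilon_{i+1}$ and $\varepsilon_j$.
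\item $\alpha=\varepsilon_i+\varepsilon_{i+1}$ with $\nu_i=0$, in types $C_n$ and $D_n$. Here $v$ changes the sign of $\varepsilon_{i+1}$, and also that of $\varepsilon_n$ in type $D_n$.
\item $\alpha=\varepsilon_k$ with $\nu_k=0$, in type $B_n$. Here $i=n$, and $v$ exchanges $\varepsilon_k$ and $\varepsilon_n$.
\end{itemize}
In type $D_n$ we have $i\le n-2$, because $|\lambda|<n$.

The operator of \cite[Section~5]{LL} for $\varepsilon_i\mp\varepsilon_j$ is $w\tilde f_1w^{-1}$, for any $w$ with $w(\varepsilon_1)=\varepsilon_i$ and $w(\varepsilon_2)=\pm\varepsilon_j$. The one for $\varepsilon_k$ is $w\tilde f_nw^{-1}$, for any $w$ with $w(\varepsilon_n)=\varepsilon_k$. In all three cases, it equals $v\f_{\alpha_i}v^{-1}$. As $v$ fixes each vertex $b$ of weight $\nu$, the corresponding edge into $b$ starts at $v\e_i(b)=\E_i(b)$.

In $\mathbb B(\lambda)^+$, every vertex is joined to one of weight $\widehat0$, by following a chain of covers downward. A component of $\G(\lambda)$ has only one such vertex, so it is connected in $\mathbb B(\lambda)^+$.
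\end{proof}

\subsection{The restriction in types $D$ and $E$}

Some restriction is unavoidable, since $A_{\lambda,\mu}$ can be negative \cite{LL,HS}. The bound in Corollary~\ref{cor:DE}~(1) is natural from the graded point of view. Recall Lusztig's $t$-analogue
\[K_{\lambda,\nu}(t)=\sum_{w\in W}(-1)^{\ell(w)}P_t\big(w(\lambda+\rho)-\nu-\rho\big)\,,\]
where $P_t$ counts decompositions into positive roots by their number of parts. Set $\widetilde K_{\lambda,\nu}(t):=t^{\langle\lambda-\nu,\rho^\vee\rangle}K_{\lambda,\nu}(t^{-1})$, and define $\widetilde A_{\lambda,\mu}(t)$ by $\widetilde K_{\lambda,\nu}(t)=\sum_{\mu\ge\nu}\widetilde A_{\lambda,\mu}(t)$. A \emph{$t$-atomic decomposition} in the sense of \cite{LL} requires these polynomials to have nonnegative coefficients.

\begin{proposition}
The coefficient of $t$ in $\widetilde A_{\lambda^\circ,\mu^\circ}(t)$ is $-1$. Consequently, Corollary~\ref{cor:DE}~(1) covers every lower order ideal of $P^+$ all of whose crystals have a $t$-atomic decomposition.
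\end{proposition}

\begin{proof}
Let $S\subseteq T$ be connected and nonempty, and consider the coefficient of $t^{|S|-1}$ in $K_{\lambda^\circ,\lambda^\circ-\alpha_S}(t)$. The identity of $W$ contributes the number $|S|-1$ of edges in $S$. Each $s_i$ with $i\in S$ and $\lambda^\circ[i]=0$ contributes $-1$, and no other element contributes. Thus the coefficient of $t$ in $\widetilde K_{\lambda^\circ,\lambda^\circ-\alpha_S}(t)$ is one less than the number of leaves of $T$ in $S$.

Let $T_1,T_2,T_3$ be the components of $T\setminus\{m\}$. By \eqref{force}, the dominant weights strictly between $\mu^\circ$ and $\lambda^\circ$ are the three incomparable weights $\mu^\circ+\alpha_{T_a}$, together with $\lambda^\circ-\alpha_z$ when $\varpi=\omega_z$ and $z$ is adjacent to $m$. The coefficient of $t$ in $\widetilde K_{\lambda^\circ,\nu}(t)$ is $2$ at $\nu=\mu^\circ$, is $1$ at each $\mu^\circ+\alpha_{T_a}$, and is $0$ at the remaining weights of $[\mu^\circ,\lambda^\circ]$. The required coefficient is therefore $2-3=-1$.
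\end{proof}

At $t=1$, however, our graph does not realize every atomic decomposition in type $D$.

\begin{example}
Let $\lambda=(2,1,1,0)$ in type $D_4$, and let $b$ be the extremal vertex of weight $(1,1,2,0)$. The vertices $\tilde f_3(b)$ and $\tilde f_4(b)$ are killed by $\tilde e_1$, so they lie in $X(\lambda)$ by Lemma~\ref{lem:comm}~(1). Both are joined to $\tilde f_3\tilde f_4(b)$, and their weights $(1,1,1,\pm1)$ are maximal in their slice. Their component is thus not an atom. Nevertheless, its negative term in Theorem~\ref{thm:DE}~(1) is cancelled by another component, as
\[\chi_\lambda=w_\lambda+2w_{(2,0,0,0)}+2w_{(1,1,1,1)}+2w_{(1,1,1,-1)}+7w_0\,.\]
\end{example}

\subsection{The charge}

In type $A$, the charge of the highest vertices of the atoms computes the atomic polynomials \cite[Theorem~6.5]{LL}. In types $B_n$, $C_n$, $F_4$, and $G_2$, Theorem~\ref{thm:main} provides the set $H(\lambda)$ on which such a statistic should be defined, and the atoms along which it would extend to $B(\lambda)^+$. We do not know an explicit statistic on $H(\lambda)$ with this property in general.

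\end{document}
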